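\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\dR{{\rm dR}}
\def\tr{{\mathsf{tr}}}
\def\X{{\sf X}}
\def\T{{\sf T}}
\def\Ts{{\sf S}}
\def\Ra{{\sf R}}
\def\Yuk{{\sf Y}}
\def\gmo{{\sf B}}
\def\dt{{\sf d}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf The modular vector field of the Dwork family:\\[4pt] a short proof}
\footnote{MSC2020: 14J15, 14J32, 14D07.\\
Keywords: Gauss-Manin connection, Dwork family, modular vector field,
Hodge filtration, Grothendieck residue.}
\end{center}
\begin{center}
Claude\\
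Autonomous unpublished manuscript
\end{center}

\vspace{.15in}
\begin{abstract}
Movasati and Nikdelan described the moduli space $\T$ of enhanced Calabi-Yau
$n$-folds of the Dwork family and showed that it carries a unique modular vector
field. We give a short proof of their theorem, for all $n$, without the
Picard-Fuchs equation. The square root of a unipotent matrix identifies $\T$
with the product of a surface and a group of triangular matrices. Existence and
uniqueness of the vector field then follow together, by cancelling the lower
triangular part of one matrix. For even $n$ the coordinate ring of $\T$ contains
a square root which the original statement leaves implicit, and we show that it
cannot be removed.
\end{abstract}

%=====================================================================
\section{Introduction}

Ramanujan's differential equations for the Eisenstein series define a vector
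field on the moduli space of elliptic curves equipped with a basis of de Rham
cohomology, and the Gauss-Manin connection characterizes this vector field, see
\cite{Mo12}. Movasati's program \emph{Gauss-Manin connection in disguise} looks
for the same structure in other families. It was found for the mirror quintic in
\cite{Mo15}, for Calabi-Yau threefolds in \cite{AMSY}, and by Movasati and
Nikdelan \cite{MN} for the mirror varieties $X$ attached to the Dwork family
\[
x_0^{n+2}+x_1^{n+2}+\cdots+x_{n+1}^{n+2}-(n+2)\psi\,x_0x_1\cdots x_{n+1}=0,
\qquad n\geq 1 .
\]
The purpose of this article is to give a simpler proof of the main theorem of
\cite{MN}.

The definitions of $X$ and of its cohomology $H^n_\dR(X)$ are recalled in Section
\ref{sec:dwork}. This space has dimension $n+1$, a Hodge filtration $F^\bullet$
with one-dimensional graded pieces, and an intersection form
$\langle\cdot,\cdot\rangle$. We write bases as columns, and call
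$\alpha=(\alpha_1,\ldots,\alpha_{n+1})^\tr$ \emph{compatible} if
$\alpha_i\in F^{n+1-i}\setminus F^{n+2-i}$ for all $i$. Let $J_k$ be the
$k\times k$ matrix with ones on the antidiagonal and zeros elsewhere, and put
\[
\Phi:=\begin{pmatrix}0&J_{(n+1)/2}\\-J_{(n+1)/2}&0\end{pmatrix}
\quad(n\text{ odd}),\qquad\quad \Phi:=J_{n+1}\quad(n\text{ even}).
\]
An \emph{enhanced} mirror variety is a pair $(X,\alpha)$ in which $\alpha$ is a
compatible basis with $[\langle\alpha_i,\alpha_j\rangle]=\Phi$. We denote by $\T$
the moduli space of these pairs and by $\nabla$ the Gauss-Manin connection of the
universal family $\X\to\T$.

\begin{theo}[{\cite[Theorem 1.1]{MN}}]\label{main}
There is exactly one choice of a vector field $\Ra$ and of regular functions
$\Yuk_1,\ldots,\Yuk_{n-2}$ on $\T$ for which
\begin{equation}\label{eq:main}
\nabla_\Ra\,\alpha=\Yuk\alpha,\qquad
\Yuk=\begin{pmatrix}
0&1& & & & \\
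 &0&\Yuk_1& & & \\
 & &\ddots&\ddots& & \\
 & & &0&\Yuk_{n-2}& \\
 & & & &0&-1\\
 & & & & &0
\end{pmatrix},
\end{equation}
and it satisfies $\Yuk\Phi+\Phi\Yuk^\tr=0$. Moreover, set
\[
(\dt,s):=\begin{cases}
\left(\frac{(n+1)(n+3)}{4}+1,\ \frac{n-1}{2}\right),& n\text{ odd},\\[6pt]
\left(\frac{n(n+2)}{4}+1,\ \frac{n-2}{2}\right),& n\text{ even},
\end{cases}
\]
and
\[
\mathcal A:=\C\Big[t_1,\ldots,t_\dt,
\frac{1}{t_{n+2}(t_{n+2}-t_1^{n+2})\,\check t}\Big],
\]
where $\check t$ is a product of $s$ distinct variables other than $t_1$ and
$t_{n+2}$. Then
\begin{equation}\label{eq:T}
\T=\begin{cases}
\spec\mathcal A,& n\text{ odd},\\
\spec\mathcal A[u]/(u^2-t_1^{n+2}+t_{n+2}),& n\text{ even}.
\end{cases}
\end{equation}
\end{theo}

For $n=1$ the only nonzero entry of $\Yuk$ is the first one, $1$. For $n=2$ the
three variables are named $t_1,t_2,t_4$. The statement in \cite{MN} has
$\spec\mathcal A$ for both parities, and the root $u$ is adjoined later, in the
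formulas for $n=2,4$. We have put it in the statement because \eqref{eq:T} is
false without it, see Remark \ref{rem:even}.

The proof in \cite{MN} obtains the intersection matrix from the Picard-Fuchs
equation, takes $\dim\T$ from \cite{Ni15}, and solves the quadratic equations of
$\T$ recursively. It then constructs $\Ra$ on a larger space, verifies that $\Ra$
is tangent to $\T$, and proves uniqueness by a separate study of integral curves.
Nikdelan's earlier theorem \cite{Ni15}, for more general one-parameter families
and meromorphic $\Yuk_i$, also starts from the Picard-Fuchs operator, and treats
the two parities separately. We replace these steps by three short ones. A single
determinant gives the only intersection numbers that we need. A closed formula
gives a global basis with intersection matrix $\Phi$, so that $\T$ is a product.
On this product \eqref{eq:main} is a linear equation whose unique solution can be
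read off. No connection matrix is computed. Apart from basic Hodge theory we
quote only three classical facts on residues, valid for every smooth
hypersurface, and we use no result of \cite{MN} or \cite{Ni15}.

Several ingredients come from earlier work. The two-parameter family and the
basis $\omega$ used below are those of \cite{MN}. The action of a triangular
group on $\T$ and the resulting vector fields are studied in \cite{AMSY,Ni20},
and a local product description of $\T$ is given in \cite[\S 3.2]{AKV}. Closest
in spirit is Fonseca's construction \cite{Fo} of the higher Ramanujan vector
fields of abelian varieties, where the Gauss-Manin connection splits the tangent
bundle of a principal bundle. Separating a connection matrix into its
superdiagonal and triangular parts is familiar from the theory of opers
\cite{BD}, and normalizing a basis by the inverse square root of its Gram matrix
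is L\"owdin's symmetric orthogonalization \cite{Lo}.

Section \ref{sec:dwork} fixes the conventions and states the facts that we quote.
Sections \ref{sec:S} and \ref{sec:int} treat the moduli of holomorphic $n$-forms
and the intersection form. Section \ref{sec:T} describes $\T$ as a product. In
Section \ref{sec:proof} we prove Theorem \ref{main} and then recover the explicit
functions $\Yuk_i$ and the coordinates of \cite{MN}.

%=====================================================================
\section{Dwork family}\label{sec:dwork}

Put $N:=n+2$ and $P:=x_0x_1\cdots x_{n+1}$. We consider the hypersurfaces
$W\subset\mathbb P^{n+1}$ with equations
\begin{equation}\label{eq:f}
f=c_0x_0^N+\cdots+c_{n+1}x_{n+1}^N-NaP,
\end{equation}
and we write $b:=c_0\cdots c_{n+1}$, $\Delta:=a^N-b$ and
$f_i:=\partial f/\partial x_i$. If $c_i=0$, then $W$ is singular at the $i$-th
coordinate point. If $b\neq0$, then the identities
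\begin{equation}\label{eq:jac}
x_if_i=N(c_ix_i^N-aP)
\end{equation}
show that $W$ is singular exactly when $\Delta=0$. From now on $b\Delta\neq 0$.

Let $G$ be the group of diagonal matrices $\zeta$ with $\zeta^N=1$ and
$\det\zeta=1$. It fixes $f$ and the form
$\mu:=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\widehat{dx_i}\cdots\wedge dx_{n+1}$.
The \emph{mirror variety} $X$ is a desingularization of $W/G$. As in
\cite[\S 2]{MN}, the desingularization plays no role: $H^n_\dR(X)$ stands for the
$G$-invariant part of the primitive cohomology of $W$ in degree $n$, and
$\langle\cdot,\cdot\rangle$ is the cup product, with any fixed normalization.
This form is $(-1)^n$-symmetric and flat for $\nabla$, and
$\langle F^i,F^j\rangle=0$ for $i+j>n$. By Griffiths transversality,
$\nabla_vF^i\subset F^{i-1}$ for every vector field $v$.

For a homogeneous polynomial $Q$ of degree $kN$, $0\leq k\leq n$, let $[Q]$ be
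the residue along $W$ of $Q\mu/f^{k+1}$. For any polynomial $Q$ let
\[
\rho(Q):=\Res_0\frac{Q\,dx_0\wedge\cdots\wedge dx_{n+1}}{f_0\cdots f_{n+1}}
\]
be the Grothendieck residue at the origin. The following facts hold for every
smooth hypersurface $f=0$ of degree $N$ in $\mathbb P^{n+1}$.
\begin{description}
\item[(R1)] (Griffiths \cite{Gr}.) The class $[Q]$ is primitive and lies in
$F^{n-k}$. The map $Q\mapsto[Q]$ identifies the part of degree $kN$ of
$\C[x]/(f_0,\ldots,f_{n+1})$ with the quotient $F^{n-k}/F^{n-k+1}$ of the
primitive cohomology. In a family, $\nabla$ acts on $[Q]$ by differentiating
$Q\mu/f^{k+1}$ with respect to the parameters.
\item[(R2)] (Carlson and Griffiths \cite{CG}.) If $Q$ and $Q'$ have degrees $kN$
and $(n-k)N$, then $\langle[Q],[Q']\rangle$ is $\rho(QQ')$ times a nonzero
constant that depends only on $n$ and $k$.
\item[(R3)] (Transformation law, \cite[Chapter 5, \S 1]{GH}.) If
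$f_i=\sum_jh_{ij}x_j$ with polynomials $h_{ij}$, then $\rho(\det(h_{ij}))=1$.
\end{description}

%=====================================================================
\section{Moduli space of holomorphic $n$-forms}\label{sec:S}

Let $\Ts$ be the moduli space of pairs $(X,\alpha_1)$ with
$0\neq\alpha_1\in F^n$. For $\Ts$ and for $\T$, the isomorphisms of pairs are
those induced by rescaling the coordinates $x_i$. These are the identifications
used in \cite[\S 3]{MN}, where $a$ and $b$ are called $t_1$ and $t_{n+2}$.

\begin{prop}\label{prop:S}
We have $\Ts=\spec\C[a,b,\frac1{b\Delta}]$, with universal family
\begin{equation}\label{eq:normal}
f=bx_0^N+x_1^N+\cdots+x_{n+1}^N-NaP,\qquad \omega_1:=[1].
\end{equation}
The vector field $E:=a\partial_a+Nb\,\partial_b$ satisfies
$\nabla_E\,\omega_1=-\omega_1$.
\end{prop}

\begin{proof}
The form $\alpha_1$ is the residue of $\mu/f$ for exactly one equation $f$ of
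$W$, so a pair amounts to a polynomial \eqref{eq:f}. A diagonal matrix $\lambda$
replaces $f$ by $f(\lambda x)/\det\lambda$. This preserves $a$ and $b$, and a
suitable $\lambda$ brings $f$ to the form \eqref{eq:normal}. The stabilizer of
$f$ is generated by $G$ and the scalars, which act trivially on $X$. Thus every
pair is isomorphic, in a unique way, to a unique member of \eqref{eq:normal}.

The substitution $x_0\mapsto kx_0$ identifies the fibres over $(ka,k^Nb)$ and
$(a,b)$, and it multiplies $\mu$ by $k$. Hence the periods of $\omega_1$ at
$(ka,k^Nb)$ are $k^{-1}$ times those at $(a,b)$. Differentiating at $k=1$ gives
the last assertion.
\end{proof}

%=====================================================================
\section{Intersection form}\label{sec:int}

For $1\leq i\leq n+1$ put $\omega_i:=(\nabla_{\partial_a})^{i-1}\omega_1$. By
(R1),
\[
\omega_i=(i-1)!\,N^{i-1}[P^{i-1}]\in F^{n+1-i}.
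\]

\begin{prop}\label{prop:omega}
At every point of $\Ts$ the column $\omega=(\omega_1,\ldots,\omega_{n+1})^\tr$ is
a compatible basis. There are constants $\kappa_i\in\C^*$ such that
\begin{equation}\label{eq:int}
\langle\omega_i,\omega_j\rangle=0\quad(i+j<N),\qquad
\langle\omega_i,\omega_{N-i}\rangle=\frac{\kappa_i}{\Delta}.
\end{equation}
\end{prop}

\begin{proof}
The first equality follows from $\omega_i\in F^{n+1-i}$. For the second one
write, with indices modulo $N$,
\[
f_i=Nc_ix_i^{n}\cdot x_i-\frac{NaP}{x_ix_{i+1}}\cdot x_{i+1}.
\]
Only the identity and one $N$-cycle contribute to the determinant of these
coefficients, which therefore equals $N^N(b-a^N)P^n$. Now (R3) gives
$\rho(P^n)=-1/(N^N\Delta)$, and (R2) gives \eqref{eq:int}. In particular
$\omega_i\notin F^{n+2-i}$, since that space is orthogonal to $\omega_{N-i}$.

A $G$-invariant monomial has all its exponents congruent modulo $N$, so it is a
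product of powers of $P$ and of the $x_i^N$. By \eqref{eq:jac} it is congruent
modulo $(f_0,\ldots,f_{n+1})$ to a scalar multiple of a power of $P$. The
identification in (R1) is $G$-equivariant, so $\omega_i$ spans the quotient
$F^{n+1-i}/F^{n+2-i}$ of $H^n_\dR(X)$.
\end{proof}

%=====================================================================
\section{Moduli space of enhanced Calabi-Yau varieties}\label{sec:T}

For a square matrix $M$ of size $n+1$ put $M^*:=\Phi M^\tr\Phi^{-1}$. Then
$(M_1M_2)^*=M_2^*M_1^*$, and in terms of the signs
$\varepsilon_i:=\Phi_{i,N-i}$ we have
\begin{equation}\label{eq:star}
(M^*)_{ij}=\varepsilon_i\varepsilon_j\,M_{N-j,\,N-i}.
\end{equation}
Up to signs, $*$ is the reflection in the antidiagonal. In particular, \emph{it
preserves each diagonal $j-i={\rm const}$}. The equations $g\Phi g^\tr=\Phi$ and
$M\Phi+\Phi M^\tr=0$ read $gg^*=1$ and $M^*=-M$.

When $n$ is even we write $m:=N/2$ for the middle index. Let $\Gamma$ be the
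group of lower triangular matrices $g$ with $gg^*=1$ and $g_{11}=1$. For even $n$
these conditions force $g_{mm}=\pm1$, and we require in addition that
$g_{mm}=1$. For both parities,
\begin{equation}\label{eq:lie}
\Lie\Gamma=\{L\text{ lower triangular}\ \mid\ L^*=-L,\ L_{11}=0\}.
\end{equation}
Finally, let $\Ts':=\Ts$ for odd $n$, and let $\Ts'$ be the \'etale double cover
$u^2=\Delta$ of $\Ts$ for even $n$.

\begin{prop}\label{prop:product}
Over $\Ts'$ there is a compatible basis $\beta$ with intersection matrix $\Phi$
and $\beta_1=\omega_1$. The formula $\alpha=g\beta$ defines an isomorphism
$\Ts'\times\Gamma\cong\T$.
\end{prop}

\begin{proof}
Rescale $\omega$ to a basis $\tilde\omega$ as follows: keep $\omega_i$ for
$i<N/2$, multiply it by $\Delta/\kappa_{N-i}$ for $i>N/2$, and, if $n$ is even,
multiply $\omega_m$ by $u/\sqrt{\kappa_m}$ for a fixed choice of
$\sqrt{\kappa_m}$. By \eqref{eq:int}, the intersection matrix of $\tilde\omega$
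agrees with $\Phi$ on and above the antidiagonal. It is therefore $U\Phi$ with
$U$ lower triangular and unipotent. Both $U\Phi$ and $\Phi$ are
$(-1)^n$-symmetric, so $\Phi U^\tr=U\Phi$, that is, $U^*=U$. Put
\begin{equation}\label{eq:beta}
\beta:=V\tilde\omega,\qquad
V:=U^{-1/2}=\sum_{k=0}^n\binom{-1/2}{k}(U-1)^k .
\end{equation}
The matrix $V$ is regular on $\Ts'$, lower triangular and unipotent, and $V^*=V$.
Hence $\beta$ is compatible, $\beta_1=\omega_1$, and the intersection matrix of
$\beta$ is $VU\Phi V^\tr=VUV^*\Phi=\Phi$.

Every $g\beta$ with $g\in\Gamma$ has the same three properties. Conversely, an
enhanced variety $(X,\alpha)$ determines the point $(X,\alpha_1)$ of $\Ts$. For
even $n$, define $u$ by $\alpha_m\equiv u\,\omega_m/\sqrt{\kappa_m}$ modulo
$\omega_1,\ldots,\omega_{m-1}$. Then $\langle\alpha_m,\alpha_m\rangle=1$ says
that $u^2=\Delta$. In both cases we get a point of $\Ts'$, at which
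$\alpha=g\beta$ for a unique lower triangular $g$. We have $g_{11}=1$ and
$g\Phi g^\tr=\Phi$, and for even $n$ the definition of $u$ is equivalent to
$g_{mm}=1$. Thus $g\in\Gamma$. The two constructions are mutually inverse, and
they apply unchanged to families.
\end{proof}

The universal family $\X\to\T$ is thus the pull-back of the family over $\Ts$,
with the basis $\alpha=g\beta$.

\begin{prop}\label{prop:Gamma}
As a variety, $\Gamma\cong\Gm^s\times\A^{\dt-2-s}$.
\end{prop}

\begin{proof}
An invertible lower triangular matrix is uniquely $g=D\exp Z$, with $D$ diagonal
and $Z$ strictly lower triangular. Here $\exp$ and its inverse are polynomial
maps. The equation $gg^*=1$ is equivalent to $DD^*=1$ and $Z^*=-Z$. By
\eqref{eq:star}, these two equations express the entries below the antidiagonal
through those above it. On the antidiagonal $*$ is multiplication by $(-1)^n$, so
there the entries of $Z$ are free for odd $n$ and zero for even $n$. The free
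entries of $D$ and $Z$, for $g\in\Gamma$, therefore occupy the positions
\begin{equation}\label{eq:positions}
(i,j)\neq(1,1),\qquad j\leq i,\qquad
\begin{cases}i+j\leq N,& n\text{ odd},\\ i+j<N,& n\text{ even}.\end{cases}
\end{equation}
Counting by columns, their number is $(n+1)+(n-1)+\cdots+2-1$ for odd $n$ and
$n+(n-2)+\cdots+2-1$ for even $n$. Both sums equal $\dt-2$. The $s$ entries
$D_{ii}$, $1<i<N/2$, range over $\Gm$, and the others over $\A^1$.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{main}}\label{sec:proof}

Take $t_1=a$ and $t_{n+2}=b$, let the other $t_i$ be the free entries of $D$ and
$Z$, and let $\check t=\prod_{1<i<N/2}D_{ii}$. Then \eqref{eq:T} follows from
Propositions \ref{prop:product} and \ref{prop:Gamma}.

Write $\nabla\beta=\gmo\beta$, with $\gmo$ a matrix of regular $1$-forms on
$\Ts'$. Griffiths transversality says that $\gmo$ vanishes above the
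superdiagonal, and differentiating $[\langle\beta_i,\beta_j\rangle]=\Phi$ gives
$\gmo^*=-\gmo$. Conjugation by $g\in\Gamma$ preserves both properties.

Since $b\neq0$, the fields $\partial_a$ and $E$ trivialize the tangent bundle of
$\Ts'$. A vector field $\Ra$ on $\T=\Ts'\times\Gamma$ is therefore the same as an
arbitrary pair
\[
v\in\OO_\T\,\partial_a\oplus\OO_\T\,E,\qquad
L=\Ra(g)g^{-1}\in\OO_\T\otimes\Lie\Gamma .
\]
The Leibniz rule applied to $\alpha=g\beta$ gives
\begin{equation}\label{eq:gauge}
\nabla_\Ra\,\alpha=(L+M)\alpha,\qquad M:=g\,\gmo(v)\,g^{-1}.
\end{equation}

\emph{The first row of \eqref{eq:main} determines $v$.} Since
$\alpha_1=\omega_1$, this row says $\nabla_v\,\omega_1=\alpha_2$. Write
$\alpha_2=s_{21}\omega_1+s_{22}\omega_2$ with $s_{21},s_{22}\in\OO_\T$. As
$\nabla_{\partial_a}\omega_1=\omega_2$ and $\nabla_E\,\omega_1=-\omega_1$, there
is exactly one solution:
\begin{equation}\label{eq:v}
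v=s_{22}\,\partial_a-s_{21}E .
\end{equation}
For this $v$ the first row of $M$ is $(0,1,0,\ldots,0)$, because the first row of
$L$ is zero.

\emph{The remaining rows determine $L$.} Write $M=M_++M_-$, where $M_+$ is the
superdiagonal part and $M_-$ is lower triangular. We have $M^*=-M$, and $*$
preserves each diagonal, so $M_\pm^*=-M_\pm$. Moreover $M_{11}=0$, and hence
$M_-\in\OO_\T\otimes\Lie\Gamma$ by \eqref{eq:lie}. Thus
\begin{equation}\label{eq:L}
L=-M_-
\end{equation}
is an allowed choice, and it is the only one for which $L+M$ is supported on the
superdiagonal.

The resulting matrix $\Yuk=M_+$ has regular entries, and its $(1,2)$ entry is
$1$. It satisfies $\Yuk^*=-\Yuk$, which is the equation
$\Yuk\Phi+\Phi\Yuk^\tr=0$. For $n\geq2$ we have
$\varepsilon_n=\varepsilon_{n+1}$, so \eqref{eq:star} shows that its $(n,n+1)$
entry is $-1$. Hence $\Yuk$ has the form \eqref{eq:main}, and the theorem is
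proved. \hfill$\square$

\medskip
The following remarks are not needed for the proof. In them
$S=(s_{ij})$ is the lower triangular matrix with $\alpha=S\omega$.

\begin{rem}[Explicit formulas]
Equation \eqref{eq:v} reads
\[
\Ra(t_1)=s_{22}-s_{21}t_1,\qquad \Ra(t_{n+2})=-(n+2)s_{21}t_{n+2},
\]
and \eqref{eq:L} gives the other components, $\Ra(g)=-M_-g$. Since $\nabla$ is
flat and $[E,\partial_a]=-\partial_a$, we have $\nabla_E\,\omega_i=-i\omega_i$.
Hence $\nabla_\Ra\,\alpha_i\equiv s_{22}s_{ii}\,\omega_{i+1}$ modulo
$\omega_1,\ldots,\omega_i$ for $i\leq n$, and we recover the formula of
\cite[\S 7]{MN}:
\[
\Yuk_{i-1}=\frac{s_{22}\,s_{ii}}{s_{i+1,i+1}},\qquad 2\leq i\leq n-1 .
\]
By \eqref{eq:int}, this gives $\Yuk_1=\kappa_2s_{22}^3/(t_1^5-t_5)$ for $n=3$ and
$\Yuk_1^2=\kappa_3s_{22}^4/(t_1^6-t_6)$ for $n=4$.
\end{rem}

\begin{rem}[Other coordinates]
The variables chosen in \cite[\S 5]{MN}, besides $t_1$ and $t_{n+2}$, are the
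$s_{ij}$ in the positions \eqref{eq:positions}. Formula \eqref{eq:T} holds for
them too. Indeed, $\alpha=D(\exp Z)V\tilde\omega$, and $\tilde\omega_j=\omega_j$
for $j<N/2$. In these positions we thus have $s_{ii}=D_{ii}$, and
$s_{ij}=D_{ii}(Z_{ij}+p_{ij})$ for $j<i$, where $p_{ij}$ is a polynomial over
$\OO_{\Ts'}$ in the free entries $Z_{kl}$ with $k-l<i-j$. This change of variables
is triangular, hence invertible.
\end{rem}

\begin{rem}[Even $n$]\label{rem:even}
For even $n$ the varieties $\T$ and $\spec\mathcal A$ are not isomorphic.
Eliminating $t_{n+2}=t_1^{2m}-u^2$ in \eqref{eq:T} presents the coordinate ring
of $\T$ as a polynomial ring in $\dt$ variables in which
$u\,(t_1^m-u)(t_1^m+u)\,\check t$ is inverted. Its units modulo $\C^*$ form a free
abelian group of rank $s+3$. The corresponding group for $\mathcal A$ has rank
$s+2$.
\end{rem}

%=====================================================================
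\begin{thebibliography}{AMSY}

\bibitem[AKV]{AKV} M. Alim, V. Kurylenko and M. Vogrin,
\emph{The algebra of derivations of quasi-modular forms from mirror symmetry},
arXiv:2008.06523.

\bibitem[AMSY]{AMSY} M. Alim, H. Movasati, E. Scheidegger and S.-T. Yau,
\emph{Gauss-Manin connection in disguise: Calabi-Yau threefolds},
Comm. Math. Phys. {\bf 344} (2016), 889--914.

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Opers}, arXiv:math/0501398.

\bibitem[CG]{CG} J. Carlson and P. Griffiths,
\emph{Infinitesimal variations of Hodge structure and the global Torelli
problem}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979,
Sijthoff \& Noordhoff, 1980, 51--76.

\bibitem[Fo]{Fo} T. J. Fonseca,
\emph{Higher Ramanujan equations and periods of abelian varieties},
arXiv:1807.11044.

\bibitem[Gr]{Gr} P. Griffiths,
\emph{On the periods of certain rational integrals I, II},
Ann. of Math. {\bf 90} (1969), 460--495 and 496--541.

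\bibitem[GH]{GH} P. Griffiths and J. Harris,
\emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem[L\"o]{Lo} P.-O. L\"owdin,
\emph{On the non-orthogonality problem connected with the use of atomic wave
functions in the theory of molecules and crystals},
J. Chem. Phys. {\bf 18} (1950), 365--375.

\bibitem[Mo12]{Mo12} H. Movasati,
\emph{Quasi-modular forms attached to elliptic curves, I},
Ann. Math. Blaise Pascal {\bf 19} (2012), 307--377.

\bibitem[Mo15]{Mo15} H. Movasati,
\emph{Modular-type functions attached to mirror quintic Calabi-Yau varieties},
Math. Z. {\bf 281} (2015), 907--929.

\bibitem[MN]{MN} H. Movasati and Y. Nikdelan,
\emph{Gauss-Manin connection in disguise: Dwork family},
J. Differential Geom. {\bf 119} (2021), 73--98; arXiv:1603.09411.

\bibitem[Ni15]{Ni15} Y. Nikdelan,
\emph{Darboux-Halphen-Ramanujan vector field on a moduli of Calabi-Yau
manifolds}, Qual. Theory Dyn. Syst. {\bf 14} (2015), 71--100; arXiv:1410.0910.

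\bibitem[Ni20]{Ni20} Y. Nikdelan,
\emph{Modular vector fields attached to Dwork family:
$\mathfrak{sl}_2(\C)$ Lie algebra},
Mosc. Math. J. {\bf 20} (2020), 127--151; arXiv:1710.00438.

\end{thebibliography}
\end{document}
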